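\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}_Y}
\newcommand{\FF}{\mathcal{F}}

\title{The symmetric signature of Kleinian singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brenner and Caminata proved that the syzygy and the differential symmetric signature of a Kleinian singularity $k\llbracket u,v\rrbracket^G$ with respect to an indecomposable maximal Cohen-Macaulay module $M$ are both equal to $\rank M/|G|$. We give a short proof which treats all the groups at once and uses no characters. We also prove directly that the cone over a plane elliptic curve has differential symmetric signature $0$, in every characteristic other than $3$.
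\end{abstract}

\maketitle

\section*{Introduction}

The F-signature \cite{HL02} of a local domain $R$ of prime characteristic is the asymptotic proportion of free summands in the Frobenius push-forwards of $R$. For a tame quotient singularity by a small group $G$ it equals $1/|G|$ \cite{WY04}, and an indecomposable summand $M$ occurs with frequency $\rank M/|G|$ \cite{HN15}. Looking for an analogue in arbitrary characteristic, Brenner and Caminata \cite{BC16} replaced Frobenius by symmetric powers. For a two-dimensional complete local domain $R$ with coefficient field $k$ they considered the modules
\[
\mathcal{S}^q=\big(\Sym^q_R\Syz^2_R(k)\big)^{**}
\qquad\text{and}\qquad
\mathcal{C}^q=\big(\Sym^q_R\Omega_{R/k}\big)^{**}.
\]
As usual for complete rings, $\Omega_{R/k}$ is the universally finite module of differentials. We write $\mult(M,X)$ for the number of summands isomorphic to $M$ in a Krull-Schmidt decomposition of $X$.

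\begin{Def*}[\cite{BC16}]
The \emph{generalized symmetric signature} of $R$ with respect to an indecomposable reflexive module $M$ is
\[
s_\sigma(R,M)=\lim_{N\to\infty}\frac{\sum_{q=0}^N\mult(M,\mathcal{S}^q)}{\sum_{q=0}^N\rank\mathcal{S}^q},
\]
if this limit exists. The differential version $s_{d\sigma}(R,M)$ uses $\mathcal{C}^q$ instead. For $M=R$ one writes $s_\sigma(R)$ and $s_{d\sigma}(R)$.
\end{Def*}

The purpose of this note is to give a simpler proof of their main result.

\begin{Theorem*}[{\cite[Theorem 3.17]{BC16}}]
Let $k$ be algebraically closed, let $G\subseteq\mathrm{SL}(2,k)$ be a Klein group whose order is invertible in $k$, and let $R=k\llbracket u,v\rrbracket^G$. For every indecomposable maximal Cohen-Macaulay $R$-module $M$,
\[
s_\sigma(R,M)=s_{d\sigma}(R,M)=\frac{\rank M}{|G|}.
\]
\end{Theorem*}

The original proof uses Auslander's equivalence of categories \cite{Aus86} and a sheaf computation to pass to representations of $G$. It identifies $\Omega_{R/k}^{**}$ by a theorem of Martsinkovsky \cite{Mar90}, and $\Syz^2_R(k)$ by a calculation for each group, carried out for types $D$ and $E$ in \cite{Cam16}. An alternative for these two types, based on local duality and the degrees of the invariants, is sketched in \cite[Remark 3.6]{BC16}. Finally the multiplicities are estimated with Brauer characters. Later, Caminata and Katth\"an \cite{CK16} computed $s_\sigma(R,M)$ for cyclic quotient singularities by counting lattice points. Brenner and Caminata \cite{BC17} obtained $s_{d\sigma}(R)=1/|G|$ for quotient singularities of any dimension by comparing Hilbert functions. Both papers start from the passage to representations established in \cite{BC16}.

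We also pass to representations, but each step becomes a short direct argument. Let $V=ku\oplus kv$.
\begin{itemize}
\item We only ever go \emph{from modules to representations}. In this direction symmetric powers are controlled by base change, and neither Galois descent nor the equivalence of categories is needed.
\item The representation attached to $\Syz^2_R(k)$ is seen to be $V$ by projecting a syzygy to its first coordinate. Of the equation of $R$ we use only that it defines a double point.
\item One Vandermonde matrix shows that any $|G|$ consecutive symmetric powers of $V$ add up to a multiple of the regular representation and a remainder of dimension $\binom{|G|}{2}$.
\end{itemize}
Apart from Klein's equations, the proof uses only textbook commutative algebra and the semisimplicity of $k[G]$. The origins of the individual ideas are indicated where they appear.

Section \ref{sec:rep} sets up the passage to representations, and Section \ref{sec:klein} proves the theorem. Section \ref{sec:ell} is independent of these. It reproves the other value computed in \cite{BC16}, namely $s_{d\sigma}=0$ for cones over plane elliptic curves.

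\section{Representations and reflexive symmetric powers}\label{sec:rep}

In this section and the next, $k$ is algebraically closed, $V=ku\oplus kv$, and $G\subseteq\mathrm{SL}(V)$ is a finite group whose order $n$ is invertible in $k$. Put $S=k\llbracket u,v\rrbracket$ and $R=S^G$, with maximal ideals $\nn$ and $\mm$. Then $R$ is a complete normal domain of dimension two and $S$ is finite over $R$. All modules are finitely generated. Over both rings reflexive is the same as maximal Cohen-Macaulay, and over $S$ it is the same as free.

\subsection{The representation attached to a module}

Let $A$ be $R$ or $S$. We call a map of $A$-modules a \emph{weak isomorphism} if its source and target have the same rank and it is surjective on the punctured spectrum. Equivalently, its kernel is torsion and its cokernel $C$ has finite length. We use three standard facts.
\begin{enumerate}
\item[(a)] A weak isomorphism induces an isomorphism of duals, hence of double duals. Indeed, torsion modules have zero dual, and $\Hom_A(C,A)=\Ext^1_A(C,A)=0$ because $A$ has depth two.
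\item[(b)] The map $L\to L^{**}$ is a weak isomorphism, since the local rings of the punctured spectrum are fields or discrete valuation rings.
\item[(c)] The functors $\Sym^q$ and $S\otimes_R-$ preserve weak isomorphisms, since they preserve surjections and commute with localization.
\end{enumerate}
For an $R$-module $L$ put
\[
L_S=(S\otimes_RL)^{**},\qquad \Phi(L)=L_S/\nn L_S,
\]
where the duals are taken over $S$. The $S$-module $L_S$ is free and inherits a semilinear action of $G$. So $\Phi$ is an additive functor to representations of $G$, and $\dim\Phi(L)=\rank L$. It is the functor called $\mathcal{A}'$ in \cite{BC16}. By (a), any equivariant weak isomorphism from $S\otimes_RL$ to a free $S$-module $F$ gives $\Phi(L)\cong F/\nn F$.

The following lemma is the easy half of Auslander's correspondence \cite{Aus86}.

\begin{Lemma}\label{lem:mult}
Let $M$ and $X$ be reflexive $R$-modules, with $M$ indecomposable. Then $\Phi(M)$ is irreducible and $\mult(M,X)=\mult(\Phi(M),\Phi(X))$.
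\end{Lemma}

\begin{proof}
Averaging over $G$ shows that $(S\otimes_RM)^G=M$, and that $M\to(M_S)^G$ is an $R$-direct summand of the weak isomorphism $S\otimes_RM\to M_S$. It is therefore a weak isomorphism. Its target is a summand of a maximal Cohen-Macaulay module, hence reflexive, so it is bijective by (a). By Maschke's theorem $M_S\to\Phi(M)$ has an equivariant $k$-linear section, and Nakayama's lemma then gives $M_S\cong S\otimes_k\Phi(M)$. Thus
\begin{equation}\label{eq:recover}
M\cong\big(S\otimes_k\Phi(M)\big)^G.
\end{equation}
A non-trivial decomposition of $\Phi(M)$ would induce a decomposition of $M$. Neither piece would vanish, because the invariants generate a submodule of full rank in $M_S$. Hence $\Phi(M)$ is irreducible. By \eqref{eq:recover}, non-isomorphic indecomposable reflexive modules give non-isomorphic representations. Now apply $\Phi$ to a Krull-Schmidt decomposition of $X$.
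\end{proof}

\subsection{Symmetric powers}

The next lemma takes the place of \cite[Theorem 2.12]{BC16}.

\begin{Lemma}\label{lem:sym}
For every $R$-module $L$ we have $\Phi\big((\Sym^q_RL)^{**}\big)\cong\Sym^q_k\Phi(L)$.
\end{Lemma}

\begin{proof}
By (b) and (c) the equivariant maps
\[
S\otimes_R(\Sym^q_RL)^{**}\longleftarrow S\otimes_R\Sym^q_RL=\Sym^q_S(S\otimes_RL)\longrightarrow\Sym^q_S(L_S)
\]
are weak isomorphisms, and the last module is free. Take double duals and reduce modulo $\nn$.
\end{proof}

\section{Symmetric signature of Kleinian singularities}\label{sec:klein}

Now let $G$ be a Klein group. We assume $G\neq1$, since otherwise all the modules concerned are free and the theorem is trivial. Classically, $R\cong k\llbracket x,y,z\rrbracket/(f)$, where $f$ is one of
\[
x^2+xz-y^{m},\quad x^2+y^{m+1}+yz^2,\quad x^2+y^3+z^4,\quad x^2+y^3+yz^3,\quad x^2+y^3+z^5
\]
with $m\geq2$; see \cite[Chapter 6]{LW12}. (The first is the usual equation $xz-y^m$ after the substitution $z\mapsto x+z$.) What matters is that $x,y,z$ generate $\mm$ minimally and that
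\begin{equation}\label{eq:double}
R/(y,z)R\cong k[x]/(x^2).
\end{equation}
We also note that an element $g\neq1$ of $G$ is diagonalizable with determinant $1$, so it fixes no non-zero vector of $V$.

\subsection{The second syzygy and the module of differentials}

\begin{Prop}\label{prop:syz}
We have $\Phi(\Syz^2_R(k))\cong V$.
\end{Prop}

\begin{proof}
The module $\Syz^2_R(k)$ is the kernel of $(x,y,z)\colon R^3\to R$. Let $K$ be the kernel of $(x,y,z)\colon S^3\to S$. It is free of rank two, since $S$ has global dimension two. On the punctured spectrum $R^3\to R$ is a split surjection, so $S\otimes_R\Syz^2_R(k)\to K$ is an isomorphism there. Hence $\Phi(\Syz^2_R(k))\cong K/\nn K$.

By \eqref{eq:double}, $y,z$ is a system of parameters of $S$, hence a regular sequence. Put $\Lambda=S/(y,z)S$. Computing $\Tor^S_2(\Lambda,k)$ with the Koszul complex on the invariants $y,z$, and with the Koszul complex on $u,v$, gives isomorphisms of representations
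\[
k\cong\Tor^S_2(\Lambda,k)\cong\soc\Lambda\otimes_k{\textstyle\bigwedge^2}V .
\]
As $\bigwedge^2V$ is trivial, the socle is a line in $\Lambda^G=R/(y,z)R=k\oplus kx$. It contains no unit, because $\Lambda\neq k$. So $\soc\Lambda=kx$, and therefore
\[
\{a\in S:\ ax\in(y,z)S\}=\nn .
\]
The left-hand side is the image of $K$ under the first projection $S^3\to S$. We obtain an equivariant surjection $K/\nn K\to\nn/\nn^2=V$, and both spaces have dimension two.
\end{proof}

\begin{Rem}
The module $K$ is the one used in \cite{BC16}. The idea of locating $x$ in the socle of $\Lambda$ is due to the referee of that paper, who deduced it from degrees for types $D$ and $E$ \cite[Remark 3.6]{BC16}. Here it follows for all types from $\det g=1$, by the familiar mechanism which makes $R$ Gorenstein. The projection $K\to\nn$ then replaces both duality arguments of that remark.
\end{Rem}

The corresponding statement for differentials expresses that $S$ is unramified over $R$ away from the origin; compare \cite{Mar90} and \cite[Proposition 2.7]{BC17}. We include the standard verification.

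\begin{Prop}\label{prop:omega}
We have $\Phi(\Omega_{R/k})\cong V$.
\end{Prop}

\begin{proof}
The natural map $S\otimes_R\Omega_{R/k}\to\Omega_{S/k}=S\otimes_kV$ is an equivariant map between modules of rank two, with cokernel $\Omega_{S/R}$. It suffices to show that this cokernel vanishes at each prime $\mathfrak{q}\neq\nn$. Every $\ell\in V$ is a root of $\prod_{g\in G}(T-g\ell)\in R[T]$, so
\[
\prod_{g\neq1}(\ell-g\ell)\cdot d\ell=0\quad\text{in }\Omega_{S/R}.
\]
The subspace $\mathfrak{q}\cap V$ is proper, and each $1-g$ with $g\neq1$ is invertible on $V$. So for $\ell$ outside finitely many lines the product is not in $\mathfrak{q}$, and $d\ell$ vanishes at $\mathfrak{q}$. Such $\ell$ span $V$.
\end{proof}

\subsection{Consecutive symmetric powers}

Write $P_q=\Sym^q_kV$ for the space of forms of degree $q$ in $k[u,v]$.

\begin{Prop}\label{prop:block}
For every $q\geq0$ there is a representation $W_q$ of dimension $\binom n2$ such that
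\[
P_q\oplus P_{q+1}\oplus\dots\oplus P_{q+n-1}\cong k[G]^{\,q+1}\oplus W_q .
\]
\end{Prop}

\begin{proof}
The map
\[
P_q\otimes_kk[G]\longrightarrow\bigoplus_{i=0}^{n-1}P_{q+i},\qquad a\otimes g\longmapsto\big(a,\ a\,g(u),\ \dots,\ a\,g(u)^{n-1}\big)
\]
is equivariant for the diagonal action on the source. It is injective, because the $n$ linear forms $g(u)$ are distinct and so the Vandermonde matrix $(g(u)^i)$ has non-zero determinant in $k[u,v]$. The source is a free $k[G]$-module, with basis the $q+1$ elements $u^jv^{q-j}\otimes1$. The target has dimension $n(q+1)+\binom n2$. We conclude by Maschke's theorem.
\end{proof}

\begin{Rem}
The asymptotic equidistribution of irreducible representations in symmetric powers is well known; see Howe \cite{How89} and Bryant \cite{Bry93}. Vandermonde determinants are a traditional tool for finding irreducible representations in powers of a faithful one \cite{Bra64}. The closest statement we know is that of Koll\'ar and Tiep \cite{KT23}, who find every irreducible representation within the first $|G|$ symmetric powers. What we need from Proposition \ref{prop:block} is that the size of the remainder does not depend on $q$.
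\end{Rem}

\subsection{The symmetric signature}

\begin{Theorem}\label{thm:main}
If $M$ is an indecomposable maximal Cohen-Macaulay $R$-module of rank $r$, then $s_\sigma(R,M)=s_{d\sigma}(R,M)=r/n$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:sym} and Propositions \ref{prop:syz} and \ref{prop:omega} we have $\Phi(\mathcal{S}^q)\cong P_q\cong\Phi(\mathcal{C}^q)$. So both modules have rank $b_q=q+1$, and by Lemma \ref{lem:mult} both contain $M$ with multiplicity $a_q=\mult(\Phi(M),P_q)$. The irreducible representation $\Phi(M)$ has dimension $r$, so it occurs $r$ times in $k[G]$. Proposition \ref{prop:block} gives
\[
a_q+\dots+a_{q+n-1}=r(q+1)+O(1)=\frac rn\,(b_q+\dots+b_{q+n-1})+O(1),
\]
with error terms bounded independently of $q$. Cut $\{0,\dots,N\}$ into blocks of $n$ consecutive integers. Fewer than $n$ indices are left over, and for these $a_q\leq b_q\leq N+1$. Hence
\[
\sum_{q=0}^Na_q=\frac rn\sum_{q=0}^Nb_q+O(N).
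\]
Divide by $\sum_{q=0}^Nb_q=\binom{N+2}{2}$ and let $N\to\infty$.
\end{proof}

Taking $M=R$ we obtain the following.

\begin{Cor}
We have $s_\sigma(R)=s_{d\sigma}(R)=1/|G|$.
\end{Cor}

\section{Symmetric signature of cones over elliptic curves}\label{sec:ell}

In this section $k$ is algebraically closed of characteristic different from $3$. Let $Y\subseteq\mathbb{P}^2$ be a smooth cubic with equation $f$, and let $R=k[x,y,z]/(f)$. In the graded definition of $s_{d\sigma}(R)$ from \cite{BC16}, the numerator counts all graded summands of $\mathcal{C}^q$ of the form $R(a)$ with $a\in\mathbb{Z}$.

With $dx,dy,dz$ in degree one, the sheaf on $Y$ associated with $\Omega_{R/k}$ is
\[
\FF=\operatorname{coker}\Big(\OO(-3)\xrightarrow{(f_x,f_y,f_z)}\OO(-1)^3\Big).
\]
It is a vector bundle of rank two with trivial determinant, and the sheaf associated with $\mathcal{C}^q$ is $\Sym^q\FF$. By Euler's formula, $(x,y,z)$ induces a surjection $\varepsilon\colon\FF\to\OO$. Its kernel is isomorphic to $\det\FF\cong\OO$, so it is generated by a global section $e$.

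\begin{Lemma}\label{lem:nonsplit}
Every map $\psi\colon\FF\to\OO$ is a scalar multiple of $\varepsilon$. In particular $\psi(e)=0$.
\end{Lemma}

\begin{proof}
The map $\psi$ is given by linear forms $\ell_1,\ell_2,\ell_3$ with $\ell_1f_x+\ell_2f_y+\ell_3f_z=\lambda f$ in $k[x,y,z]$ for some $\lambda\in k$. After subtracting $\frac\lambda3\varepsilon$ we may assume $\lambda=0$. The quadrics $f_x,f_y,f_z$ have no common zero in $\mathbb{P}^2$, since by Euler's formula it would be a singular point of $Y$. So they form a regular sequence and have no non-zero linear syzygy.
\end{proof}

\begin{Theorem}\label{thm:ell}
Each $\mathcal{C}^q$ has graded free rank at most $1$. Consequently $s_{d\sigma}(R)=0$.
\end{Theorem}

\begin{proof}
The case $q=0$ is clear. For $q\geq1$ we have exact sequences
\[
0\longrightarrow\Sym^{q-1}\FF\xrightarrow{\ e\ }\Sym^q\FF\xrightarrow{\ \varepsilon^q\ }\OO\longrightarrow0 .
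\]
So $\Sym^q\FF$ is an iterated extension of copies of $\OO$. It admits no non-zero map from $\OO(a)$ with $a>0$, and none to $\OO(a)$ with $a<0$. Thus if $\mathcal{C}^q$ has graded free rank at least $2$, then $\OO^2$ is a direct summand of $\Sym^q\FF$.

On this summand $\varepsilon^q$ is given by two constants, so it kills a non-zero section $s\in H^0(\OO^2)=k^2$. Then $s=es'$ for a global section $s'$ of $\Sym^{q-1}\FF$. Since $s$ generates a direct summand, there is a map $\varphi\colon\Sym^q\FF\to\OO$ with $\varphi(s)=1$. The map $\psi\colon\FF\to\OO$ defined by $\psi(t)=\varphi(ts')$ has $\psi(e)=1$, contradicting Lemma \ref{lem:nonsplit}.

As $\rank\mathcal{C}^q=q+1$, the $N$-th ratio defining $s_{d\sigma}(R)$ is at most $2/(N+2)$.
\end{proof}

\begin{Rem}
The value $0$ is \cite[Theorem 4.14]{BC16}, stated there for characteristic different from $2$ and $3$. That proof identifies $\FF$ with Atiyah's bundle $F_2$ and uses $\Sym^qF_2\cong F_{q+1}$. This formula holds in characteristic zero \cite[Theorem 9]{Ati57} but can fail in positive characteristic; see \cite{Zah17}. The argument above needs no classification of bundles and covers both cases. Restricting a splitting of a symmetric power to a copy of the first power is a device of Bruns, used for hypersurfaces of dimension at least three in \cite[Section 3]{BC17}. A relative of Lemma \ref{lem:nonsplit} appears there as well.
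\end{Rem}

\end{document}
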